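\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\db}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\step}[1]{\smallskip\underline{\textit{Step #1:}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Area}{Area}

\title[Noncommutative Networks on Surfaces]{Noncommutative Networks on Surfaces and Liouville Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The double bracket between noncommutative boundary measurements is computed for every perfect network on every compact oriented surface. Oriented cycles and interlaced sources and sinks are allowed, and the $r$-matrix formulas of Arthamonov, Ovenhouse and Shapiro are special cases. We show that the bracket between trace Hamiltonians is the transpose of the Turaev cobracket. For every connected network on a torus and every $n$, we prove that the spectral polynomial of a generic $GL(n)$ connection is, up to a scalar, a generic polynomial with its Newton polygon. It follows that, for each $n\geq2$, the spectral Hamiltonians form a Liouville integrable system if and only if the number of white vertices is twice the area of the polygon of the network.
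\end{abstract}

\maketitle

\section{Introduction}

This paper takes up two questions raised by S.~Arthamonov, N.~Ovenhouse and M.~Shapiro in \cite{AOS}. Both concern perfect networks, which A.~Postnikov \cite{Po} introduced to parametrize cells in Grassmannians. M.~Gekhtman, M.~Shapiro and A.~Vainshtein \cite{GSV09,GSV12} found the Poisson brackets between commutative boundary measurements of arbitrary networks in a disk and in an annulus (see \cite{CS} for the quantum case). Their $r$-matrix formula underlies the integrability of pentagram maps in \cite{GSTV}. Commutative boundary measurements on other surfaces were studied in \cite{LP,Ma}.

Noncommutative weights were used by Ovenhouse \cite{Ov} to construct commuting Hamiltonians for the Grassmann pentagram map. The main theorem of \cite{AOS} explains this result by an $r$-matrix formula for a double bracket in the sense of \cite{VdB,MT}. It is proved by cutting a network into elementary pieces, and the proof applies to acyclic networks in a disk or a cylinder whose sources are separated from the sinks. The last section of \cite{AOS} asks for an extension to oriented cycles, interlaced boundary vertices and higher genus. It also asks whether the induced systems on $GL(n,\C)$ graph connections are Liouville integrable.

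The closest earlier work on the second question comes from the dimer model. A.~Goncharov and R.~Kenyon \cite{GKe} proved integrability for $n=1$ and minimal bipartite graphs on a torus, and A.~Izosimov \cite{Iz} identified their systems with those given by networks. Goncharov and M.~Kontsevich \cite{GKo} constructed a noncommutative version of the dimer integrable system. See also \cite{TWZ} for a sheaf-theoretic description of the spectral transform of a consistent graph. Involutivity on a torus and the case of minimal graphs belong to this circle of ideas. What we add on a torus is independence of the Hamiltonians in every rank with no minimality hypothesis, and an exact criterion for integrability.

Our goal is to answer both questions. Theorem \ref{th:r} gives one formula for the double bracket of boundary measurements, valid for all networks on all compact oriented surfaces. Theorem \ref{th:cobracket} is its analogue for closed paths. It implies that the trace Hamiltonians commute for all networks on $S$ exactly when $\chi(S)\geq0$. Theorems \ref{th:independence} and \ref{th:Liouville} count the independent Hamiltonians of a connected torus network and decide for which networks and ranks they form a Liouville integrable system.

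Several of our tools are borrowed. Exchanging the tails of two paths is a device familiar from \cite{GKe,Ov}, and the linking number in Theorem \ref{th:r} is that of F.~Labourie's swapping algebra \cite{La}. Smooth spectral curves are produced by height functions and O.~Viro's patchworking (see \cite{GKZ}). The potential in Section \ref{sec:Lax} is a discrete Cauchy--Baker--Akhiezer kernel (cf.\ \cite{GO}).

The paper is organized as follows. Section \ref{sec:brackets} recalls the double bracket. Section \ref{sec:r} treats boundary measurements, and Section \ref{sec:traces} treats closed paths. In Section \ref{sec:connections} we state the results on graph connections and show that the generic spectral curve is smooth. In Section \ref{sec:Lax} we derive a Lax equation and use it to complete the proofs. Section \ref{sec:discussion} lists what remains open.

\section{Double Brackets for Networks on Oriented Surfaces}
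\label{sec:brackets}

\subsection{Perfect Networks}

Let $S$ be a compact connected oriented surface, possibly without boundary.

\begin{definition}
A perfect network is a finite directed graph $\Gamma$ embedded in $S$, which meets $\partial S$ only in univalent vertices, and whose other vertices are trivalent and are neither sources nor sinks.
\end{definition}

An internal vertex is \emph{white} if it has one incoming edge and \emph{black} if it has one outgoing edge. We call this half-edge the \emph{trunk} and the other two the \emph{branches}. Looking in the direction of the edges, one branch is on the left and one is on the right. We denote them by $x_L,x_R$ at a white vertex and by $y_L,y_R$ at a black vertex. Put $\kappa=1$ at white vertices and $\kappa=-1$ at black vertices.

Let $\mathcal C$ be the $\C$-linear category of directed paths, written from left to right. The cyclic space $\mathcal C_\natural$ is spanned by the classes $\overline f$ of closed paths modulo cyclic shifts. These spaces and their tensor products are completed with respect to the length of paths.

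The double bracket satisfies
\[
\db{f,g}=-\db{g,f}^\tau,\qquad \db{f,gh}=(g\otimes1)\db{f,h}+\db{f,g}(1\otimes h),
\]
where $\tau$ exchanges the tensor factors. On edges it is the sum of the contributions
\begin{equation}
\db{x_R,x_L}=\tfrac12\,x_R\otimes x_L,\qquad \db{y_R,y_L}=\tfrac12\,y_L\otimes y_R
\label{eq:local}
\end{equation}
of the internal vertices. This is the standard choice of \cite[\S3.4]{AOS}. Multiplying the two tensor factors gives a Lie bracket $\langle-,-\rangle$ on $\mathcal C_\natural$. It is the Goldman bracket of the twisted ribbon surface $\widehat\Sigma_\Gamma$, that is, of the thickening of $\Gamma$ with the cyclic order reversed at the black vertices \cite{Ov,AOS}.

A \emph{contact} of an ordered pair of paths $(f,g)$ is a passage of $f$ and a passage of $g$ through the same internal vertex along different branches. Its sign is $\sigma=1$ if $f$ uses the right branch and $\sigma=-1$ otherwise. A contact cuts the paths as $f=f'f''$ and $g=g'g''$. For paths from sources to sinks, the Leibniz identity gives
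\begin{equation}
\db{f,g}=\frac12\sum_{\text{contacts}}\sigma\; g'f''\otimes f'g''.
\label{eq:paths}
\end{equation}
For closed paths it gives
\begin{equation}
\langle\overline f,\overline g\rangle=\frac12\sum_{\text{contacts}}\sigma\;\overline{f_*g_*},
\label{eq:loops}
\end{equation}
where $f_*$ and $g_*$ are the two loops based at the contact.

\subsection{Contacts and Intersections}

Thicken each edge in $S$ to a band foliated by transverse segments. At each vertex, attach the two branch bands side by side to the trunk band. We \emph{perturb} directed paths to generic smooth curves which run through the same bands, transversally to the segments. An intersection point of $(f,g)$ has sign $+1$ if $f$ crosses $g$ from left to right, and $-1$ otherwise.

A \emph{run} of $(f,g)$ is a maximal sequence of consecutive pairs of positions $(i+t,j+t)$ at which $f$ and $g$ traverse the same edge. Each intersection point of the perturbed curves belongs to exactly one run. For closed paths a run may be periodic. Any other run starts at a black contact or a common source, and ends at a white contact or a common sink. Every contact is an end of exactly one run.

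\begin{lemma}
\label{lem:runs}
The signs of the intersection points in a periodic run add up to zero. In any other run they add up to $\frac12(\sigma_1-\sigma_0)$. Here $\sigma_0$ (resp.\ $\sigma_1$) is $1$ if $f$ is to the right of $g$ at the start (resp.\ the end) of the run, and is $-1$ otherwise. An end which is a contact contributes $\frac12\kappa\sigma$ to this expression.
\end{lemma}

\begin{proof}
The relative position of the two curves on a transverse segment changes exactly at the intersection points, and it changes by twice the sign of the point. At a contact the relative position is $\sigma$.
\end{proof}

\section{$r$-Matrix Bracket}
\label{sec:r}

\subsection{$r$-Matrix Bracket for Arbitrary Networks}

Assume that $\partial S\neq\emptyset$. Let $\widetilde S$ be the universal cover, $\pi$ its deck group, and $\widetilde\Gamma$ the preimage of $\Gamma$. Embed $\widetilde S$ in a closed disk, preserving orientation, so that $\partial\widetilde S$ lies on the boundary circle. For points of the circle put $o(x,y,z)=1$ if they are in counterclockwise order, $-1$ if they are in clockwise order, and $0$ if two of them coincide. The linking number of the chords $p\to q$ and $p'\to q'$ is
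\[
I(p,q;p',q')=\tfrac12\big(o(p,q,q')-o(p,q,p')\big).
\]
For four distinct points it is the intersection number of any two curves in the disk with these endpoints.

\begin{definition}
For a source $p$ and a sink $q$ of $\widetilde\Gamma$, the boundary measurement $B(p,q)\in\mathcal C$ is the sum of the projections to $\Gamma$ of all directed paths from $p$ to $q$.
\end{definition}

Thus $B(p,q)$ is the sum of the paths of $\Gamma$ in one homotopy class. On a cylinder, these sums are the coefficients of the powers of the spectral parameter.

\begin{theorem}
\label{th:r}
For every perfect network on $S$, all sources $p,p'$ and all sinks $q,q'$ of $\widetilde\Gamma$,
\begin{equation}
\db{B(p,q),B(p',q')}=\sum_{\gamma\in\pi}I(\gamma p',q;\,p,\gamma q')\;B(\gamma p',q)\otimes B(p,\gamma q').
\label{eq:r}
\end{equation}
Only finitely many $\gamma$ contribute to the terms of a given length.
\end{theorem}

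\begin{proof}
The last assertion holds because $\widetilde\Gamma$ is locally finite. All sums below are finite in each length, and we omit the projection to $\Gamma$ from the notation.

\step{I} Apply \eqref{eq:paths} to a term of $B(p,q)$ and a term of $B(p',q')$. Lift the first path so that it goes from $p$ to $q$. Each contact selects the unique lift of the second path which meets it at that contact. This lift goes from $\gamma p'$ to $\gamma q'$ for a unique $\gamma$. Hence the left hand side of \eqref{eq:r} is
\[
\frac12\sum_{\gamma\in\pi}\ \sum_{f:\,p\to q}\ \sum_{g:\,\gamma p'\to\gamma q'}\ \sum_{\text{contacts in }\widetilde\Gamma}\sigma(f,g)\;g'f''\otimes f'g''.
\]

\step{II} Put $u=g'f''$ and $v=f'g''$. The map $(f,g)\mapsto(u,v)$ is an involution on pairs of paths with a marked contact, whether or not the paths are simple. At a white vertex $u$ uses the branch of $f$, and at a black vertex it uses the branch of $g$. Therefore $\sigma(f,g)=\kappa\,\sigma(u,v)$, and the sum becomes
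\[
\sum_{\gamma\in\pi}\ \sum_{u:\,\gamma p'\to q}\ \sum_{v:\,p\to\gamma q'}\Big(\frac12\sum_{\text{contacts in }\widetilde\Gamma}\kappa\,\sigma(u,v)\Big)\,u\otimes v.
\]

\step{III} It remains to show that, for any paths $u:p_1\to q_1$ and $v:p_2\to q_2$ in $\widetilde\Gamma$, the expression in parentheses equals $I(p_1,q_1;p_2,q_2)$. Perturb $u$ and $v$ so that their four endpoints become distinct. By Lemma \ref{lem:runs}, their intersection number is $\frac12\sum\kappa\sigma$, with an extra term $-\frac12\sigma_0$ if $p_1=p_2$ and an extra term $\frac12\sigma_1$ if $q_1=q_2$.

The intersection number is also the linking number of the perturbed endpoints. If $p_1=p_2$, the perturbation changes $o(p_1,q_1,p_2)$ from $0$ to $\sigma_0$. If $q_1=q_2$, it changes $o(p_1,q_1,q_2)$ from $0$ to $\sigma_1$. So the same extra terms appear in both computations, and they cancel.
\end{proof}

To write \eqref{eq:r} in $r$-matrix form, cut the circle at any point and order it counterclockwise. Then $o(x,y,z)=\sgn(y-x)+\sgn(z-y)+\sgn(x-z)$, so
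\begin{equation}
2I(p',q;p,q')=\sgn(p-p')-\sgn(q-q')+\sgn(p'-q')-\sgn(p-q).
\label{eq:four}
\end{equation}
The first two terms are $r$-matrices acting on the sources and on the sinks. The last two account for interlacing, and they cancel when all sources precede all sinks.

\subsection{Planar and Cylindrical Networks}

In a disk, \eqref{eq:r} has a single term. For separated sources and sinks, \eqref{eq:four} turns it into the planar formula of \cite[\S4.1]{AOS}.

Now let $S$ be a cylinder with $m$ sources on the left boundary circle and $m'$ sinks on the right one. Cut it into a rectangle and number the sources and the sinks from top to bottom. Number the sheets of $\widetilde S$ upwards, and denote the lifts on sheet $t$ by $p_i^t$ and $q_j^t$. Put $B^a_{ij}=B(p_i^0,q_j^a)$ and $B_{ij}(\lambda)=\sum_aB_{ij}^a\lambda^a$. The entries of the trigonometric $r$-matrix are
\[
\rho_{ik}=\frac{\lambda}{\mu-\lambda}\quad(i<k),\qquad \rho_{ii}=\frac12\,\frac{\mu+\lambda}{\mu-\lambda},\qquad \rho_{ik}=\frac{\mu}{\mu-\lambda}\quad(i>k).
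\]

\begin{corollary}
The twisted commutator formula of \cite[\S4.2]{AOS},
\[
\db{B_{ij}(\lambda),B_{kl}(\mu)}=\rho_{ik}\,B_{kj}(\lambda)\otimes B_{il}(\mu)-\rho_{lj}\,B_{kj}(\mu)\otimes B_{il}(\lambda),
\]
holds for all such networks, including those with oriented cycles.
\end{corollary}

\begin{proof}
By \eqref{eq:r} and \eqref{eq:four}, the left hand side is the sum over $x,y\in\Z$ of $B_{kj}^x\otimes B_{il}^y$ with the coefficient
\[
\frac12\sum_{t\in\Z}\lambda^{x+t}\mu^{y-t}\Big(\sgn(i-k+mt)-\sgn\big(l-j+m'(t+x-y)\big)\Big).
\]
As a series in $\lambda/\mu$ we have $\rho_{ik}=\frac12\sum_t\big(1+\sgn(i-k+mt)\big)(\lambda/\mu)^t$, and likewise for $\rho_{lj}$. So the coefficient is $\rho_{ik}\lambda^x\mu^y-\rho_{lj}\mu^x\lambda^y$.
\end{proof}

\section{Trace Hamiltonians and the Turaev Cobracket}
\label{sec:traces}

In this section $\partial S$ may be empty. For a free homotopy class $\alpha$ of loops in $S$ put
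\[
H_\alpha=\sum_{\ell\geq1}\frac1\ell\sum\overline{e_1\cdots e_\ell}\in\mathcal C_\natural,
\]
where the inner sum is over closed sequences of edges in the class $\alpha$. If a torus network is glued from a cylindrical one, then
\begin{equation}
\overline{\tr B(\lambda)^k}=k\sum_jH_{(k,j)}\lambda^j,\qquad k\geq1,
\label{eq:trB}
\end{equation}
so these elements include the Hamiltonians of \cite{Ov,AOS}.

Let $c$ be a generic immersed loop, and let $c_{st}$ be its part from the parameter $s$ to the parameter $t$. The Turaev cobracket is
\[
\delta[c]=\sum_{s\neq t,\ c(s)=c(t)}\varepsilon(s,t)\,[c_{st}]\otimes[c_{ts}].
\]
Here $\varepsilon(s,t)$ is the sign of the intersection of the strands at $s$ and $t$, and terms with a contractible factor are omitted. The result depends only on the free homotopy class $[c]$, see \cite{Tu}. Write $\delta(\gamma)=\sum\delta^\gamma_{\alpha\beta}\,\alpha\otimes\beta$.

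\begin{theorem}
\label{th:cobracket}
For every perfect network on $S$ and all noncontractible classes $\alpha,\beta$,
\[
\langle H_\alpha,H_\beta\rangle=\sum_\gamma\delta^\gamma_{\alpha\beta}\,H_\gamma.
\]
\end{theorem}

\begin{proof}
Apply \eqref{eq:loops} and shift each closed sequence so that it starts at the contact. This cancels the factors $1/\ell$. We obtain $\frac12\sum\sigma(f,g)\overline{fg}$, summed over closed sequences $f\in\alpha$ and $g\in\beta$ whose passages through their base points form a contact.

The sequence $c=fg$ has a contact with itself at the positions $(0,j)$, where $j$ is the length of $f$. As in Step II above, its sign is $\kappa\,\sigma(f,g)$. Conversely, a closed sequence with a contact at $(0,j)$ splits uniquely in this way. Averaging over the cyclic shifts of $c$, we get
\[
\langle H_\alpha,H_\beta\rangle=\sum_c\frac{\overline c}{\ell(c)}\cdot\frac12\sum\kappa\,\sigma(i,j),
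\]
where the inner sum is over the contacts $(i,j)$ of $(c,c)$ with $c_{ij}\in\alpha$ and $c_{ji}\in\beta$.

Perturb $c$ and consider the runs of $(c,c)$ with $i\neq j$. The pair of classes $([c_{ij}],[c_{ji}])$ is constant along a run, and it is also the pair attached to each double point in that run. By Lemma \ref{lem:runs}, the factor $\frac12\sum\kappa\sigma$ equals $\delta^{[c]}_{\alpha\beta}$.
\end{proof}

\begin{corollary}
\label{cor:commute}
The elements $H_\alpha$ with $\alpha$ noncontractible are in involution for all perfect networks on $S$ if and only if $\chi(S)\geq0$.
\end{corollary}

\begin{proof}
If $\chi(S)\geq0$, every class is a power $\alpha^k$ of a simple loop. Representing it by a spiral in an annulus gives
\[
\delta(\alpha^k)=\pm\sum_{i=1}^{k-1}\big(\alpha^i\otimes\alpha^{k-i}-\alpha^{k-i}\otimes\alpha^i\big)=0.
\]

If $\chi(S)<0$, then $S$ contains a pair of pants with two noncontractible boundary circles which are not isotopic. Take as its spine a network with one black and one white vertex, a common trunk $e$, and branches $x_L=y_L$, $x_R=y_R$, so that $ex_R$ and $ex_L$ go around these two circles. Let $\alpha$ and $\beta$ be their classes. By \eqref{eq:loops}, the part of $\langle H_\alpha,H_\beta\rangle$ of length four is $\overline{ex_Rex_L}\neq0$.
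\end{proof}

\section{Graph Connections on a Torus}
\label{sec:connections}

From now on $\Gamma$ is a connected perfect network on $\R^2/\Z^2$ with $w\geq1$ white vertices. It has $w$ black vertices and $3w$ edges. We denote the tail and the head of an edge by $e_-$ and $e_+$.

\subsection{The Poisson Structure}

A \emph{connection} assigns a matrix $A_e\in GL(n,\C)$ to each edge. Let $\mathcal M_n$ be the moduli space of connections modulo the gauge transformations $A_e\mapsto g_{e_-}A_eg_{e_+}^{-1}$. Its dimension is $wn^2+1$.

Write a covector at $A$ as $\xi(\dot A)=\sum_e\tr(G_e\dot A_e)$. The bivector induced by \eqref{eq:local} sends $\xi$ to the vector $X_\xi=(\dot A_e)$ obtained by adding the following contributions of the vertices:
\begin{equation}
\begin{aligned}
\dot A_{x_L}&=\tfrac12A_{x_R}G_{x_R}A_{x_L},&\qquad \dot A_{x_R}&=-\tfrac12A_{x_L}G_{x_L}A_{x_R},\\
\dot A_{y_L}&=\tfrac12A_{y_L}G_{y_R}A_{y_R},&\qquad \dot A_{y_R}&=-\tfrac12A_{y_R}G_{y_L}A_{y_L}.
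\end{aligned}
\label{eq:field}
\end{equation}
By \eqref{eq:loops} the resulting bracket satisfies $\{\tr f,\tr g\}=\tr\langle\overline f,\overline g\rangle$. So on $\mathcal M_n$ it is the Goldman Poisson structure of $\widehat\Sigma_\Gamma$.

We use the following standard fact \cite{FR,GHJW}. At an irreducible connection the symplectic leaf is obtained by fixing the conjugacy classes of the boundary monodromies, and its codimension is the sum of the dimensions of their centralizers minus one.

Let $\hat b$ be the number of boundary components of $\widehat\Sigma_\Gamma$. Generic boundary monodromies have simple spectrum. Indeed, $\chi(\widehat\Sigma_\Gamma)=-w<0$, and a symmetric power of the holonomy of a hyperbolic metric with geodesic boundary provides an example. Hence the generic corank is $\hat bn-1$. For any family of functions in involution we therefore have
\begin{align}
\#\{\text{independent functions}\}&\leq\tfrac12(wn^2+\hat bn),\label{eq:bound1}\\
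\#\{\text{independent Hamiltonian vector fields}\}&\leq\tfrac12(wn^2-\hat bn)+1.\label{eq:bound2}
\end{align}
As usual (see \cite[\S2]{GI}), the family is called \emph{Liouville integrable} if equality holds in \eqref{eq:bound1}.

\subsection{Spectral Hamiltonians}

Let $\widetilde\Gamma\subset\R^2$ be the preimage of $\Gamma$, and fix a lift of each vertex. An edge $e:U\to V$ lifts to an edge from $U$ to $V+h(e)$, where $h(e)\in\Z^2$. For $z\in(\C^*)^2$ define a block matrix $T(z)$ and the \emph{spectral polynomial} $P$ by
\[
T(z)_{UV}=\sum_{e:\,U\to V}z^{h(e)}A_e,\qquad K(z)=1-T(z),\qquad P(z)=\det K(z)=\sum_hP_hz^h.
\]
The \emph{spectral Hamiltonians} are the ratios $P_h/P_{h'}$. They are rational functions on $\mathcal M_n$.

As power series in the entries of the $A_e$, we have $-\log P=\sum_hz^h\tr H_h$. Thus the coefficients of $P\exp(\tr H_0)$ are series in the functions $\tr H_h$ with $h\neq0$. The bivector \eqref{eq:field} is polynomial, so Corollary \ref{cor:commute} shows that the spectral Hamiltonians are in involution. If $\Gamma$ is glued from an acyclic cylindrical network, then $P=\det(1-z_1B(z_2))$ by \eqref{eq:trB}. In that case the spectral Hamiltonians generate the same field as the Hamiltonians of \cite{AOS}.

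\begin{definition}
The polygon $\Delta$ of $\Gamma$ is the convex hull of the homology classes of all collections of pairwise disjoint simple directed cycles, including the empty collection. The defect of $\Gamma$ is $d=w-2\Area(\Delta)$.
\end{definition}

Let $b$ be the lattice perimeter of $\Delta$, which for a segment is twice its lattice length. Let $L_n$ be the space of Laurent polynomials supported in $n\Delta$. We show below that $P\in L_n$.

\begin{theorem}
\label{th:independence}
For every connected perfect network on a torus and every $n\geq1$:
\begin{enumerate}
\item The map $A\mapsto[P]\in\mathbb P(L_n)$ is dominant. Hence there are exactly $\Area(\Delta)n^2+\frac12bn$ independent spectral Hamiltonians.
\item The number of independent Hamiltonian vector fields which they define on $\mathcal M_n$ is at least the number of interior lattice points of $n\Delta$.
\end{enumerate}
\end{theorem}

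\begin{theorem}
\label{th:Liouville}
The defect $d$ is nonnegative, and the spectral Hamiltonians are Liouville integrable on $\mathcal M_n$ if and only if $dn=b-\hat b$. Moreover:
\begin{enumerate}
\item If $d=0$, they are Liouville integrable for every $n\geq1$.
\item If $d>0$, they are not Liouville integrable for any $n\geq2$. For $n\geq(b+\hat b)/d$ this remains true after all Casimir functions are adjoined.
\end{enumerate}
\end{theorem}

We prove these theorems in two stages. In the rest of this section we show that the generic spectral curve is smooth. In Section \ref{sec:Lax} we show that smoothness implies independence.

\subsection{Smoothness of the Spectral Curve}

A \emph{circulation} is a function $J$ on edges whose incoming and outgoing sums agree at every vertex. A circulation on $\widetilde\Gamma$ has a \emph{potential}. This is a function $\Omega$ on the faces of $\widetilde\Gamma$, unique up to a constant, such that
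\[
\Omega(\mathrm{left}(e))-\Omega(\mathrm{right}(e))=J_e.
\]
If $J$ is periodic, it has a homology class $[J]=\sum_{e\in\Gamma}J_eh(e)$, and
\begin{equation}
\Omega(F+m)-\Omega(F)=\det([J],m),\qquad m\in\Z^2.
\label{eq:flux}
\end{equation}

Let $\Pi$ be the polytope of circulations on $\Gamma$ with values in $[0,1]$. The incidence matrix of $\Gamma$ is totally unimodular, so the vertices of $\Pi$ are exactly its $0/1$ vectors. The flow through a vertex equals the flow in its trunk, so these vectors are the collections of disjoint simple cycles. Hence $x\mapsto[x]$ maps $\Pi$ onto $\Delta$.

In every term of the expansion of $\det(1-T)$, the multiplicities of the edges form a circulation with flow at most $n$ through each vertex. This is a point of $n\Pi$, so $P\in L_n$.

\begin{lemma}
\label{lem:rounding}
If $x\in\Pi$ and $[x]\in\Z^2$, then $x$ is a convex combination of vertices of $\Pi$ of class $[x]$.
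\end{lemma}

\begin{proof}
Let $\Omega$ be a real potential of $x$. Its increments \eqref{eq:flux} are integers. So for each $t\in[0,1]$ the function $\lfloor\Omega+t\rfloor$ is the potential of a periodic $0/1$ circulation of class $[x]$. The average of these circulations over $t$ is $x$.
\end{proof}

Call $Q=\sum Q_hz^h\in L_n$ \emph{nondegenerate} if, for every face $D$ of $n\Delta$, the truncation $\sum_{h\in D}Q_hz^h$ and its differential have no common zero in $(\C^*)^2$. The vertices and $n\Delta$ itself count as faces. This condition is Zariski open \cite[Ch.~10]{GKZ}.

\begin{proposition}
\label{prop:smooth}
For a generic connection the polynomial $P$ is nondegenerate.
\end{proposition}

\begin{proof}
It suffices to find one such connection. In the first two steps we take $n=1$.

\step{I} Choose real numbers $\theta_e$ which are linearly independent over $\mathbb Q$, and put
\[
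\eta(h)=\min\{\theta\cdot x:\ x\in\Pi,\ [x]=h\},\qquad h\in\Delta.
\]
This function is convex and piecewise linear. By Lemma \ref{lem:rounding}, for a lattice point $h$ the minimum is attained at a vertex of $\Pi$. This vertex is unique by the choice of $\theta$. We claim that each maximal domain of linearity of $\eta$, which we call a cell, is a simplex whose lattice points are exactly its vertices.

Let $l$ be the linear part of $\eta$ on a cell. The cell is the image of the face $\Phi$ of $\Pi$ on which $\theta\cdot x-l([x])$ is minimal. The map $x\mapsto[x]$ is injective on $\Phi$. Otherwise there would be a nonzero rational vector $y$ parallel to $\Phi$ with $[y]=0$, and then $\theta\cdot y=0$. So the cell is a lattice polytope affinely isomorphic to $\Phi$. Each of its lattice points comes from a vertex of $\Pi$, and is therefore a vertex of the cell.

A plane lattice polytope with this property is a simplex or a parallelogram. In the second case $\Phi$ has vertices $x$, $x+y$, $x+y'$, $x+y+y'$. These are $0/1$ vectors, so the circulations $y$ and $y'$ have no common edge. Since $\Gamma$ is trivalent, they have no common vertex either. Then their intersection number $\det([y],[y'])$ is zero, a contradiction.

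\step{II} Put $A_e=t^{\theta_e}$ and let $t\to0^+$. Then $P_h=\pm t^{\eta(h)}(1+o(1))$ for all lattice points $h\in\Delta$. Suppose that, along a sequence of values of $t$, there are a face $D$ and points $z=z(t)$ with
\[
\sum_{h\in D}P_hz^h\,(1,h)=0\quad\text{in }\C^3.
\]
Divide by the term $P_hz^h$ of largest modulus and pass to a convergent subsequence. We obtain a nontrivial affine relation between lattice points of $D$. Let $Y$ be its support.

Put $u=\log|z|/\log t\in\R^2$. At each point of $Y$ the convex function $\eta(h)+u\cdot h$ is within $o(1)$ of its minimum on $D$. Hence the mean of $\eta$ over $Y$ exceeds its value at the barycenter of $Y$ by $o(1)$. This difference does not depend on $t$, so it is zero, and $Y$ lies in one cell. By Step I the set $Y$ is affinely independent, a contradiction. So $P$ is nondegenerate for small $t$.

\step{III} For general $n$, let $\Gamma'$ be the preimage of $\Gamma$ in $\R^2/(n\Z\times\Z)$. Steps I and II did not use connectedness, so $\Gamma'$ has scalar weights whose spectral polynomial $P'$ is nondegenerate for the polygon of $\Gamma'$. These weights define a connection on $\Gamma$ by monomial $n\times n$ matrices, and $P(z_1,z_2)=P'(z_1^n,z_2)$.

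The preimage of a collection of cycles of class $h$ has class $nh$. So the Newton polygon of $P$ contains $n\Delta$, and therefore equals it. The substitution $z_1\mapsto z_1^n$ is an unramified covering of $(\C^*)^2$, so it preserves nondegeneracy.
\end{proof}

\section{Lax Equation and Liouville Integrability}
\label{sec:Lax}

Fix a connection with nondegenerate $P$, and let $C\subset(\C^*)^2$ be the smooth curve $P=0$. We assume that $\Delta$ is not a point, since Theorem \ref{th:independence} is trivial otherwise.

\subsection{The Lax Equation}

For $q\in C$ we have $dP(q)\neq0$, so $K(q)$ has corank one. Its adjugate is a product $\psi_q\phi_q$ of a column and a row. Extend their blocks to the vertices of $\widetilde\Gamma$ by $\psi_q(V+m)=q^m\psi_q(V)$ and $\phi_q(V+m)=q^{-m}\phi_q(V)$. Then
\begin{equation}
\psi_q(V)=\sum_{e_-=V}A_e\psi_q(e_+),\qquad \phi_q(V)=\sum_{e_+=V}\phi_q(e_-)A_e.
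\label{eq:null}
\end{equation}

The differentials of the spectral Hamiltonians span the space of covectors $\xi(\dot A)=-c(\dot P)$, where $c\in L_n^*$ and $c(P)=0$. An element of $L_n$ which vanishes on $C$ is divisible by $P$, and comparing Newton polygons shows that the quotient is constant. Hence every such $c$ is a finite sum $c(Q)=\sum_qc_qQ(q)$ with $q\in C$. Differentiating the determinant, we find that $\xi$ is given by
\[
G_e=\sum_qc_q\,\psi_q(e_+)\phi_q(e_-).
\]

Let $p\in C$ be different from the points $q$ in this sum. By \eqref{eq:null},
\[
J_e=\phi_q(e_-)A_e\psi_p(e_+)
\]
is a circulation on $\widetilde\Gamma$, and $J_{e+m}=(p/q)^mJ_e$. For any potential of $J$, the numbers $k_m=\Omega(F+m)-(p/q)^m\Omega(F)$ do not depend on $F$. They satisfy $k_m((p/q)^{m'}-1)=k_{m'}((p/q)^m-1)$. Since $p\neq q$, there is a unique potential $\Omega_q$ for which all $k_m$ vanish. It satisfies
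\begin{equation}
\big((p/q)^m-1\big)\,\Omega_q(F)=\sum\pm J_e,
\label{eq:Omega}
\end{equation}
where the right hand side is the flux of $J$ through a path from $F$ to $F+m$.

For a vertex $V$ and a face $F$ put
\[
W(V,F)=\sum_qc_q\,\psi_q(V)\,\Omega_q(F).
\]
If edges $e$ and $e'$ have the same tail, possibly $e=e'$, then
\begin{equation}
W(e_+,\mathrm{left}(e'))-W(e_+,\mathrm{right}(e'))=G_eA_{e'}\psi_p(e'_+).
\label{eq:jump}
\end{equation}
Let $F_V^L$ and $F_V^R$ be the faces to the left and to the right of the trunk at $V$. Define
\[
\zeta_p(V)=\tfrac12\big(W(V,F_V^L)+W(V,F_V^R)\big).
\]
Then $\zeta_p(V+m)=p^m\zeta_p(V)$.

\begin{proposition}
\label{prop:Lax}
The derivative $\dot K$ of $K$ along $X_\xi$ satisfies
\[
\dot K(p)\psi_p+K(p)\zeta_p=0.
\]
\end{proposition}

\begin{proof}
Write $\dot A_e=\dot A_e^-+\dot A_e^+$ for the contributions to \eqref{eq:field} of the tail and of the head. Let $W_e$ be the average of $W(e_+,F)$ over the two sides $F$ of $e$.

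\step{I} Let $V=e_+$. If $V$ is white, then $e$ is its trunk and $W_e=\zeta_p(V)$. If $V$ is black, then \eqref{eq:jump} gives
\[
W_{y_L}=\zeta_p(V)+\tfrac12G_{y_R}A_{y_R}\psi_p(V),\qquad W_{y_R}=\zeta_p(V)-\tfrac12G_{y_L}A_{y_L}\psi_p(V).
\]
In all cases $A_eW_e=A_e\zeta_p(e_+)+\dot A_e^+\psi_p(e_+)$.

\step{II} By \eqref{eq:null}, for every vertex $U$,
\[
\zeta_p(U)=\sum_{e_-=U}A_e\cdot\tfrac12\big(W(e_+,F_U^L)+W(e_+,F_U^R)\big).
\]
If $U$ is black, the only term is $A_eW_e$. If $U$ is white, then by \eqref{eq:jump} the two terms are
\begin{gather*}
A_{x_L}W_{x_L}-\tfrac12A_{x_L}G_{x_L}A_{x_R}\psi_p((x_R)_+),\\
A_{x_R}W_{x_R}+\tfrac12A_{x_R}G_{x_R}A_{x_L}\psi_p((x_L)_+).
\end{gather*}
In all cases $\zeta_p(U)=\sum_{e_-=U}\big(A_eW_e+\dot A_e^-\psi_p(e_+)\big)$. Together with Step I this gives $\zeta_p=T(p)\zeta_p+\dot T(p)\psi_p$.
\end{proof}

\subsection{Independence of the Hamiltonians}

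Let $\overline C$ be the smooth completion of $C$, and consider the form
\[
\omega=\frac{dz_1}{z_1z_2\,\partial_2P}=-\frac{dz_2}{z_1z_2\,\partial_1P},
\]
which is regular on $C$. For $Q\in L_n$ the form $Q\omega$ has at most simple poles on $\overline C\setminus C$. It has no poles if $Q$ is supported in the interior of $n\Delta$.

These are standard consequences of nondegeneracy \cite{Kh}. Indeed, if $\Delta$ has positive area, each point at infinity belongs to a side of $n\Delta$. After a monomial change of variables and multiplication of $P$ and $Q$ by the same monomial, this side lies on $h_2=0$ and the polygon lies in $h_2\geq0$. The point is then a simple nonzero root of $P(z_1,0)$, with local coordinate $z_2$, and the second expression for $\omega$ gives both claims. If $\Delta$ is a segment, we may assume that $P$ and $Q$ depend only on $z_1$. Then $Q\omega$ is a constant multiple of $dz_2/z_2$ on each component.

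\begin{lemma}
\label{lem:residue}
If $X_\xi$ is tangent to the gauge orbit, then $c(Q)=0$ for all $Q$ supported in the interior of $n\Delta$. If $\xi=0$, then $c=0$.
\end{lemma}

\begin{proof}
Write $\dot A_e=a_{e_-}A_e-A_ea_{e_+}$, taking $a=0$ if $\xi=0$. Then $\dot K(p)\psi_p=-K(p)a\psi_p$. By Proposition \ref{prop:Lax} the vector $\zeta_p-a\psi_p$ lies in the kernel of $K(p)$, so
\begin{equation}
\zeta_p-a\psi_p=f(p)\,\psi_p.
\label{eq:f}
\end{equation}
The scalar $f(p)$ does not depend on the normalization of $\psi_p$. By \eqref{eq:Omega} it is a rational function on $C$, regular away from the points $q$.

\step{I} We show that $f\omega$ has at most a simple pole at $q$, with residue $c_q$. Choose $\psi_p$ holomorphic near $q$ and equal to $\psi_q$ at $p=q$. Among the potentials in $W$, only $\Omega_q$ is singular at $q$. At $p=q$ the circulation $J$ is periodic, and differentiating $\det K$ gives
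\[
[J]=-(z_1\partial_1P,\ z_2\partial_2P)(q).
\]
Suppose that $\partial_2P(q)\neq0$, so that $z_1$ is a local coordinate, and take $m=(1,0)$. By \eqref{eq:flux}, the right hand side of \eqref{eq:Omega} tends to $(z_2\partial_2P)(q)$ as $p\to q$. Hence $\Omega_q(F)\,\omega$ has a simple pole with residue $1$ for every $F$. If $\partial_1P(q)\neq0$, the choice $m=(0,1)$ gives the same result. Thus $\zeta_p\omega$ has residue $c_q\psi_q$, and the claim follows from \eqref{eq:f}.

\step{II} We show that at each point of $\overline C\setminus C$ the function $f$ is regular, and that it vanishes there if $\xi=0$. Choose $\psi_p$ meromorphic near this point and not identically zero. Let $\nu(V)$ be the smallest order of vanishing of the entries of $\psi_p(V)$. Let $\nu(F)$ be the smallest order of the functions $\Omega_q(F)$ over all $q$. The zero function has order $+\infty$.

We claim that there is an edge $e$ with an adjacent face $F$ such that $\nu(e_+)<\nu(F)$. Suppose not. Then the two faces $F,F'$ adjacent to any edge $e$ satisfy
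\[
\nu(F')\geq\min\big(\nu(F),\nu(e_+)\big)=\nu(F),
\]
so $\nu$ is constant on faces. But $\nu(F+m)$ is $\nu(F)$ plus the order of $z^m$, and some monomial has nonzero order at a point at infinity. So the constant is $+\infty$. Then $\nu(e_+)=+\infty$ for every $e$, and $\psi_p$ is identically zero, a contradiction.

Take such $e$ and $F$, and put $V=e_+$. One can pass from $F$ to $F_V^L$ and to $F_V^R$ by crossing only edges which enter $V$. By \eqref{eq:jump}, we get $\zeta_p(V)=W(V,F)+R\,\psi_p(V)$. Here $R$ is a linear combination of the matrices $G_{e'}A_{e'}$ with $e'_+=V$, and it does not depend on $p$. Hence
\[
f(p)\,\psi_p(V)=W(V,F)+(R-a_V)\,\psi_p(V).
\]
The first term on the right has order greater than $\nu(V)$. The second has order at least $\nu(V)$, and it is zero if $\xi=0$. This proves the assertion of Step II.

\step{III} Let $Q$ be supported in the interior of $n\Delta$, or let $\xi=0$ and $Q\in L_n$ be arbitrary. In both cases $fQ\omega$ is regular on $\overline C\setminus C$. The sum of its residues is $\sum_qc_qQ(q)=c(Q)$, so $c(Q)=0$.
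\end{proof}

\begin{proof}[Proof of Theorem \ref{th:independence}]
By Proposition \ref{prop:smooth}, Lemma \ref{lem:residue} applies to a generic connection. Its second assertion says that $A\mapsto[P]$ is a submersion there. Pick's formula gives $\dim\mathbb P(L_n)=\Area(\Delta)n^2+\frac12bn$, which proves (1).

A generic connection is irreducible, so the tangent space to $\mathcal M_n$ is the quotient by the tangent space to the gauge orbit. Let $L_n^\circ$ be the span of the interior monomials. It embeds in $L_n/\C P$. By the first assertion of Lemma \ref{lem:residue}, the kernel of the map $(L_n/\C P)^*\to T\mathcal M_n$, $c\mapsto X_\xi$, annihilates $L_n^\circ$. So the rank of this map is at least $\dim L_n^\circ$, which proves (2).
\end{proof}

\subsection{The Integrability Criterion}

\begin{proof}[Proof of Theorem \ref{th:Liouville}]
By Theorem \ref{th:independence}(1), inequality \eqref{eq:bound1} for the spectral Hamiltonians reads $b-\hat b\leq dn$. Liouville integrability is the case of equality. Taking $n=1$ gives $b-\hat b\leq d$.

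If $\Delta$ has zero area, then $d=w>0$. Otherwise $\Delta$ has $\Area(\Delta)-\frac12b+1$ interior lattice points. Theorem \ref{th:independence}(2) and \eqref{eq:bound2} with $n=1$ then give $\hat b-b\leq d$, so $|b-\hat b|\leq d$. In both cases $d\geq0$.

If $d=0$, then $b=\hat b$, and $dn=b-\hat b$ for all $n$. If $d>0$ and $n\geq2$, then $dn>d\geq b-\hat b$.

Finally, the Casimir functions add at most $\hat bn-1$ independent functions. The enlarged family can reach the bound \eqref{eq:bound1} only if $dn^2\leq(b+\hat b)n-2$. This fails for $n\geq(b+\hat b)/d$.
\end{proof}

When all faces of $\Gamma$ are disks, $w$ is the number of faces. So $d=0$ is the relation between faces and area which holds for the minimal graphs of \cite{GKe}. Theorem \ref{th:Liouville} shows that for $n\geq2$ this relation is necessary as well as sufficient.

\begin{example}
A connected $k$-fold cover has $kw$ white vertices, and its polygon has area at least $k\Area(\Delta)$ with respect to its own lattice. Since the defect is nonnegative, covers of a network with $d=0$ have $d=0$. The pentagram networks of \cite{GSTV,Ov} are cyclic covers of a network with $w=2$ whose polygon is a parallelogram of area one. Their Hamiltonians are therefore Liouville integrable on $\mathcal M_n$ for every $n$.
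\end{example}

\begin{example}
The restriction $n\geq2$ in Theorem \ref{th:Liouville}(2) is needed. Take the hexagonal network with $w=1$, whose polygon is the unit triangle, and replace the middle of one edge by two parallel edges. Then $w=2$, $d=1$ and $b=3$. By \eqref{eq:loops}, two simple cycles which differ only in the parallel edges have a nonzero bracket on the three-dimensional space $\mathcal M_1$. So the corank is one and $\hat b=2$. This network is Liouville integrable exactly for $n=1$.
\end{example}

\section{Discussion and Future Directions}
\label{sec:discussion}

Theorem \ref{th:Liouville} decides for every connected torus network and every rank whether the spectral Hamiltonians form a Liouville integrable system. One can also ask whether they do so after all Casimir functions are adjoined. For a network with $d>0$, our argument leaves this variant open in the finitely many ranks $n<(b+\hat b)/d$.

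On a surface with $\chi(S)<0$ the trace Hamiltonians are closed under the bracket by Theorem \ref{th:cobracket}, but in general they do not commute. It would be interesting to use the Turaev cobracket to find commutative subalgebras which are large enough to give integrable systems in higher genus.

\end{document}
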